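\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Half}{{\mathbb H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\energy}{{\mathcal E}}
\newcommand{\hdim}{\dim_h}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The dimension of $SLE$ curves from one-point estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that every segment of an $SLE_\kappa$ curve,
$0<\kappa<8$, has Hausdorff dimension $1+\frac\kappa8$. The usual
two-point estimate is replaced by a deterministic inequality that comes
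from the area formula for a conformal map.
\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution ($SLE_\kappa$), introduced in
\cite{Schramm}, is the family of random curves that describes conformally
invariant scaling limits of planar lattice interfaces. For $0<\kappa<8$
the curve $\gamma$ has Hausdorff dimension
\[ d=1+\frac\kappa8 . \]
Rohde and Schramm \cite{RS} proved that the dimension is at most $d$, and
Beffara \cite{Beffara} proved that it is at least $d$. The upper bound
needs only the probability that $\gamma$ comes near one point. For the
lower bound one must put a measure of finite energy on the curve, and
energy involves pairs of points. The purpose of this paper is to show that
one-point computations are enough for the lower bound too.

Let us recall how pairs of points have been treated. Beffara's proof
rests on the estimate
\begin{equation}\label{twopoint}
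 \Prob\{\dist(z,\gamma)\le\epsilon,\ \dist(w,\gamma)\le\epsilon\}
 \le c\,\epsilon^{2(2-d)}\,|z-w|^{d-2}
\end{equation}
for $z,w$ in a compact subset of the upper half plane $\Half$. This is
difficult because the curve may go back and forth many times between the
two points. Other proofs and refinements are in \cite{LW,LR,RZ}. Lawler
\cite{Lawler} avoided \eqref{twopoint} by building the measure on a set of
good times, which requires derivative estimates for the reverse Loewner
flow and a bound on correlations at two times. Gwynne, Holden and Miller
\cite{GHM} derived the dimension for $\kappa\ne4$ from the mating-of-trees
theory of Liouville quantum gravity. The recent preprint \cite{OAI} obtains
a much finer result, an exact Hausdorff gauge. Its lower bound uses a tail
estimate for spatial integrals of stopped one-point martingales, with
separate arguments for $\kappa\le4$ and $\kappa>4$.

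The closest relative of our proof is the computation by Schramm and Zhou
\cite{SZ} of the dimension of $\gamma\cap\R$. They put mass on the points
at which a one-point local martingale reaches a high level, and they bound
correlations by stopping when this first happens at one of two points. We
take both ideas from them. They then finish with an explicit hypergeometric
martingale for two boundary points. They express the hope that their method
might simplify Beffara's theorem, and report that they were unable to
achieve this.

Here is how we finish instead. Let $Z_t$ map the domain remaining at time
$t$ onto $\Half$, with the tip going to $0$ and infinity fixed. Let
$M_t(w)$ be the local martingale of \cite{RS}, that is, the $SLE$ Green's
function of that domain. Suppose the curve comes near $z$ at time $t$. The
conditional expectation of the interaction of $z$ with all the mass laid
down later is at most
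\begin{equation}\label{potential}
 \int M_t(w)\,|z-w|^{-\alpha}\,dA(w),
\end{equation}
where $dA$ is area. Now
\[ M_t(w)^{2/(2-d)}\le |Z_t'(w)|^2\,|Z_t(w)|^{-2}, \]
and $|Z_t'|^2$ is a Jacobian. Changing variables removes all reference to
the curve and leaves the integral of $|\zeta|^{-2}$, which diverges only
logarithmically. We discard some points by a stopping rule that costs at
most half of the expected mass and gains a small power of $\Im\zeta$.
H\"older's inequality then bounds \eqref{potential} by a constant, for
\emph{every} curve and \emph{every} time, provided that $\alpha<d$.

This deterministic bound, with the stopping rule that produces it, is the
part of the argument that we believe to be new. Restricting to good events
is a standard device in second moment arguments, and is used in
\cite{Lawler}. The area integral of $M_t$ is the basis of the natural
parametrization of Lawler and Sheffield \cite{LS}. The principle that a
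bounded potential gives a second moment bound is classical.

The only theorem about $SLE$ that we quote is the existence of the curve.
Otherwise we use Koebe's theorem, Frostman's lemma and basic stochastic
calculus. Section \ref{prelimsec} sets up notation and proves the
deterministic bound. Section \ref{proofsec} states the theorem and proves
the lower bound, given one proposition about the flow at a single point.
That proposition is derived from It\^o's formula in Section \ref{martsec},
and the same computation yields the upper bound in Section \ref{uppersec}.

\section{Preliminaries}\label{prelimsec}

We fix $0<\kappa<8$ and write
\[ a=\frac2\kappa,\qquad q=4a-1>0,\qquad\mbox{so that}\quad
   2-d=\frac q{4a}\in(0,1). \]
Constants may depend on $\kappa$. Throughout, $D$ is the square
$\{x+iy:0\le x\le1,\ 1\le y\le2\}$.

\subsection{Schramm-Loewner evolution}\label{slesec}

Let $B_t$ be a standard Brownian motion with its usual filtration $\F_t$,
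and let $U_t=-B_t$. For $z\in\Half$ the Loewner equation
\[ \partial_tg_t(z)=\frac a{g_t(z)-U_t},\qquad g_0(z)=z, \]
has a solution up to a time $T_z\in(0,\infty]$, and $g_t$ maps
$H_t=\{z\in\Half:T_z>t\}$ conformally onto $\Half$. By
\cite[Theorem 5.1]{RS}, with probability one the limit
\[ \gamma(t)=\lim_{y\to0+}g_t^{-1}(U_t+iy) \]
exists for all $t$ and is continuous in $t$, and $H_t$ is the unbounded
component of $\Half\setminus\gamma[0,t]$. The curve $\gamma$ is chordal
$SLE_\kappa$.

By Brownian scaling, $\gamma[0,t]$ has the law of $\sqrt t\,\gamma[0,1]$.
For fixed $s$, the curve $\gamma^s$ driven by $t\mapsto U_{s+t}-U_s$ has
the law of $\gamma$, and composing the Loewner maps shows that
\begin{equation}\label{markov}
 \gamma(s+t)=g_s^{-1}(U_s+\gamma^s(t))
 \quad\mbox{whenever }\gamma^s(t)\in\Half .
\end{equation}

For $t<T_z$ let
\[ Z_t=g_t(z)-U_t,\qquad Y_t=\Im Z_t,\qquad S_t=\frac{Y_t}{|Z_t|},
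   \qquad \Upsilon_t=\frac{Y_t}{|g_t'(z)|}. \]
We write $Z_t(z)$, and so on, when the point needs to be shown. The
function $Y_t$ is decreasing. If $T_z<\infty$, then $Y_t\to0$ as
$t\uparrow T_z$, since otherwise the solution could be continued. The
conformal radius of $H_t$ at $z$ is $2\Upsilon_t$, so the Schwarz lemma and
the Koebe $1/4$-theorem give
\begin{equation}\label{koebe}
 \Upsilon_t/2\le\dist(z,\partial H_t)\le2\Upsilon_t .
\end{equation}

\subsection{Hausdorff dimension}

For a finite measure $\mu$, let $|\mu|$ be its total mass and let
\[ \energy_\alpha(\mu)=\int\!\!\int\frac{\mu(dz)\,\mu(dw)}{|z-w|^\alpha}. \]
Frostman's lemma \cite[Theorem 4.13]{Falconer} says that a compact set
carrying a probability measure with $\energy_\alpha<\infty$ has Hausdorff
dimension at least $\alpha$. We use it through the following standard
lemma.

\begin{lemma}\label{frostman}
Let $0<\alpha<2$, let $\Gamma$ be a random compact set, and let
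$\epsilon_n\to0$. Suppose $\mu_n$ are random finite measures on $D$, with
$\mu_n$ carried by $\{z:\dist(z,\Gamma)\le\epsilon_n\}$, and that
\[ \inf_n\E[|\mu_n|]>0,\qquad \sup_n\E[\energy_\alpha(\mu_n)]<\infty . \]
Then $\Prob\{\hdim\Gamma\ge\alpha\}>0$.
\end{lemma}

\begin{proof}
Let $R_n=|\mu_n|^2/\energy_\alpha(\mu_n)$, with $R_n=0$ if $\mu_n=0$. Since
$|z-w|^\alpha\le2$ on $D$, we have $R_n\le2$. By the Cauchy-Schwarz
inequality, $\E[|\mu_n|]^2\le\E[R_n]\,\E[\energy_\alpha(\mu_n)]$, so
$\inf_n\E[R_n]>0$. Fatou's lemma applied to $2-R_n$ shows that
$\limsup R_n>0$ with positive probability. On that event a subsequence of
the probability measures $\mu_n/|\mu_n|$ has bounded energy and converges
weakly. The limit is carried by $\Gamma$, and it has finite energy by lower
semicontinuity.
\end{proof}

\subsection{An inequality for conformal maps}

The next lemma is our substitute for \eqref{twopoint}. What matters is that
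the bounds do not depend on the map.

\begin{lemma}\label{area}
Let $\delta,K>0$. Suppose $f$ maps a domain $H$ conformally onto $\Half$,
and $\Im f\le2$ on $D\cap H$. Let
\[ Y=\Im f,\qquad S=\frac Y{|f|},\qquad
   M=\left(\frac{|f'|}Y\right)^{2-d}S^q, \]
and let $V$ be the set of points of $D\cap H$ at which
$Y^{-\delta}S^{q/2}\le KM$. If $0<\eta\le1$ and $p=\frac2{2-d}-\eta$, then
$p>1$ and
\begin{equation}\label{lp}
 \int_VM^p\,dA\le\frac{\pi\,2^{\delta\eta}K^\eta}{\delta\eta}.
\end{equation}
Moreover, for each $0<\alpha<d$ there is a $C_\alpha<\infty$, depending
only on $\alpha,\delta,K,\kappa$, such that
\begin{equation}\label{riesz}
 \int_V\frac{M(w)}{|z-w|^\alpha}\,dA(w)\le C_\alpha,\qquad z\in D.
\end{equation}
\end{lemma}

\begin{proof}
We have $p>1$ because $2-d<1$. Since $2q/(2-d)=8a=2q+2$,
\[ M^{2/(2-d)}=\frac{|f'|^2}{Y^2}\,S^{2q+2}=\frac{|f'|^2}{|f|^2}\,S^{2q}. \]
On $V$ we also have $M^{-\eta}\le K^\eta\,Y^{\delta\eta}\,S^{-q\eta/2}$.
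Multiplying, and using $S\le1$, we get
\[ M^p\le K^\eta\,\frac{Y^{\delta\eta}}{|f|^2}\,|f'|^2\quad\mbox{on }V. \]
The map $f$ is one-to-one with Jacobian $|f'|^2$, and it takes $V$ into the
strip $0<y\le2$. Hence
\[ \int_VM^p\,dA\le K^\eta\int_0^2\!\int_{-\infty}^\infty
   \frac{y^{\delta\eta}}{x^2+y^2}\,dx\,dy
   =\pi K^\eta\int_0^2y^{\delta\eta-1}\,dy, \]
which is \eqref{lp}.

As $\eta\to0$, the conjugate exponent $p'=p/(p-1)$ tends to $2/d$. Given
$\alpha<d$, choose $\eta$ so that $\alpha p'<2$. Then
$\int_D|z-w|^{-\alpha p'}dA(w)$ is bounded uniformly in $z$, and
\eqref{riesz} follows from \eqref{lp} by H\"older's inequality.
\end{proof}

\section{Proof of the theorem}\label{proofsec}

\begin{theorem}\label{main}
Let $\gamma$ be chordal $SLE_\kappa$ with $0<\kappa<8$. With probability
one,
\[ \hdim\gamma[t_1,t_2]=1+\frac\kappa8
   \quad\mbox{for all }0\le t_1<t_2<\infty . \]
\end{theorem}

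The upper bound is proved in Section \ref{uppersec}. For the lower bound
we attach two processes to each $z\in\Half$. Let
$\delta=q\min\{q,2\}/(8a)$ and
\[ M_t=\Upsilon_t^{d-2}\,S_t^q,\qquad N_t=Y_t^{-\delta}\,S_t^{q/2},
   \qquad t<T_z . \]
Set $M_t=N_t=0$ for $T_z\le t\le\infty$, and let
\[ \tau_n=\tau_n(z)=\inf\{t:M_t\ge n\},\qquad \inf\emptyset=\infty . \]
We need the following facts, which are proved in Section \ref{martsec}.

\begin{proposition}\label{onepoint}
Fix $z\in\Half$.
\begin{enumerate}
\item[(i)] With probability one, $M_t\to0$ as $t\uparrow T_z$.
\item[(ii)] If $n>M_0$, then $M_{t\wedge\tau_n}$, $0\le t\le\infty$, is a
bounded continuous martingale. In particular,
$n\,\Prob\{\tau_n<\infty\}=M_0$.
\item[(iii)] $\E[N_\rho]\le N_0$ for every stopping time $\rho\le\infty$.
\end{enumerate}
\end{proposition}

\subsection{Defining the measures}

On $D$, the functions $M_0$ and $N_0$ are positive and continuous, and
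$M_0\le1$. Let
\[ K=2\max_D\frac{N_0}{M_0},\qquad c_0=\int_DM_0\,dA>0 . \]
We discard the point $z\in D$ at the stopping time
\[ \rho=\rho(z)=\inf\{t:N_t\ge KM_t\}, \]
and we write $M_t^*(z)=M_t(z)\,1\{t<\rho(z)\}$. With our conventions,
$\rho\le T_z$ and $KM_\rho\le N_\rho$, even if $\rho=\infty$. All of these
quantities are jointly measurable in $z$ and the Brownian path, because the
flow is continuous in $(t,z)$ on $\{t<T_z\}$.

Apply Lemma \ref{area} to $f=g_t-U_t$ on $H_t$. If $w\in D$ and
$t<\rho(w)$, then $w\in V$. Hence for $0<\alpha<d$, on every path,
\begin{equation}\label{key}
 \int_D\frac{M_t^*(w)}{|z-w|^\alpha}\,dA(w)\le C_\alpha
 \quad\mbox{for all }t\ge0,\ z\in D .
\end{equation}
Likewise, by \eqref{lp}, the functions $M_t^*$ are bounded in
$L^p(\Prob\times dA|_D)$ for some $p>1$, and so are uniformly integrable.
By Proposition \ref{onepoint}(i) they tend to zero almost everywhere as
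$t\to\infty$. We can therefore fix a nonrandom $t_0\in(0,\infty)$ with
\begin{equation}\label{tzero}
 \int_D\E[M_{t_0}^*(z)]\,dA(z)\le c_0/4 .
\end{equation}

For $n\ge2$ and $z\in D$ define
\[ E_n(z)=\{\tau_n(z)\le t_0,\ \tau_n(z)<\rho(z)\},\qquad
   \mu_n(dz)=n\,1_{E_n(z)}\,dA(z). \]
On $E_n(z)$ we have $\Upsilon_{\tau_n}^{d-2}\ge M_{\tau_n}=n$. By
\eqref{koebe}, $z$ is then within distance $\epsilon_n=2n^{-1/(2-d)}$ of
$\R\cup\gamma[0,t_0]$. Since $\epsilon_n<1\le\Im z$, the measure $\mu_n$ is
carried by the points within distance $\epsilon_n$ of $\gamma[0,t_0]$. We
now check the other two hypotheses of Lemma \ref{frostman}.

\subsection{The total mass}

Stop $M$ at $\tau_n\wedge\rho\wedge t_0$. On $E_n(z)$ the stopped value is
$n$. Off $E_n(z)$ it is $M_\rho\le N_\rho/K$ if $\rho\le t_0$, and it is
$M_{t_0}^*$ if $\rho>t_0$. By Proposition \ref{onepoint}(ii) and (iii),
\[ M_0\le n\,\Prob[E_n(z)]+N_0/K+\E[M_{t_0}^*]. \]
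Since $N_0/K\le M_0/2$, integrating over $D$ and using \eqref{tzero} gives
\begin{equation}\label{mass}
 \E[|\mu_n|]\ge c_0/4 .
\end{equation}

\subsection{The energy}

Fix $z,w\in D$ and write $\tau=\tau_n(z)$, $\tau'=\tau_n(w)$. The event
\[ J=E_n(z)\cap\{\tau\le\tau'\}\cap\{\tau<\rho(w)\} \]
is in $\F_\tau$. It contains $E_n(z)\cap E_n(w)\cap\{\tau\le\tau'\}$, and
on this smaller event $M_{\tau'}(w)=n$. Optional sampling for the bounded
martingale $M_{t\wedge\tau'}(w)$ gives
\begin{align*}
 n\,\Prob[E_n(z)\cap E_n(w)\cap\{\tau\le\tau'\}]
 &\le\E[M_{\tau'}(w)\,1_J]\\
 &=\E[M_\tau(w)\,1_J]\le\E[M_\tau^*(w)\,1_{E_n(z)}].
\end{align*}
By symmetry, the pairs with $\tau_n(z)\le\tau_n(w)$ account for at least
half of the energy of $\mu_n$. Hence, by Tonelli's theorem,
\[ \E[\energy_\alpha(\mu_n)]\le2n\int_D\E\left[1_{E_n(z)}
   \int_D\frac{M^*_{\tau_n(z)}(w)}{|z-w|^\alpha}\,dA(w)\right]dA(z). \]
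The bound \eqref{key} holds at all times at once, so it holds at time
$\tau_n(z)$. Also $n\,\Prob[E_n(z)]\le M_0(z)$ by Proposition
\ref{onepoint}(ii). Therefore
\begin{equation}\label{energy}
 \E[\energy_\alpha(\mu_n)]\le2\,C_\alpha\,c_0,\qquad 0<\alpha<d .
\end{equation}

\begin{remark}
We have not proved \eqref{twopoint}. For a particular $w$, the value
$M^*_{\tau}(w)$ may be far larger than $|z-w|^{d-2}$, and we never estimate
the probability of this. Lemma \ref{area} shows that such points $w$ occupy
little area, which is all that the energy requires.
\end{remark}

\subsection{Every time interval}

Let $1<\alpha<d$. By \eqref{mass}, \eqref{energy} and Lemma
\ref{frostman}, the event $\{\hdim\gamma[0,t]\ge\alpha\}$ has positive
probability for $t=t_0$. We conclude with the usual zero-one argument, as
in \cite{Beffara,SZ}. By scaling, the probability is the same for all
$t>0$. As $t\downarrow0$ these events decrease to an event in $\F_{0+}$,
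so by Blumenthal's law the probability is one.

Since $\hdim\R=1<\alpha$, the part of the curve on $\R$ can be removed.
Letting $\alpha\uparrow d$, we see that with probability one
\[ \hdim(\gamma[0,t]\cap\Half)\ge d\quad\mbox{for all }t>0 . \]
With probability one the same is true of $\gamma^s$ for all rational
$s\ge0$. A conformal map on $\Half$ is locally bi-Lipschitz and so
preserves dimension. Thus \eqref{markov} gives $\hdim\gamma[s,s+t]\ge d$
for all rational $s\ge0$ and all $t>0$. Every $[t_1,t_2]$ contains such an
interval, and the lower bound in Theorem \ref{main} follows.

\section{The flow at one point}\label{martsec}

In this section and the next, $z\in\Half$ is fixed and $T=T_z$.

\subsection{It\^o's formula}

For $t<T$, let $\Theta_t=\arg Z_t$, so that $S_t=\sin\Theta_t$, and let
\[ \sigma_t=\int_0^t\frac{ds}{|Z_s|^2},\qquad
   W_t=\int_0^t\frac{\cos\Theta_s}{|Z_s|}\,dB_s,\qquad
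   \langle W\rangle_t=\int_0^t(1-S_s^2)\,d\sigma_s . \]
The Loewner equation gives $dZ_t=(a/Z_t)\,dt+dB_t$ and
$\partial_t\log g_t'(z)=-a/Z_t^2$. Hence
$d\log Z_t=(a-\frac12)Z_t^{-2}\,dt+Z_t^{-1}\,dB_t$. The real part of
$Z_t^{-2}$ is $(1-2S_t^2)/|Z_t|^2$, and we obtain
\begin{gather}
 d\log Y_t=-a\,d\sigma_t,\qquad
 d\log\Upsilon_t=-2aS_t^2\,d\sigma_t,\label{dY}\\
 d\log|Z_t|=(a-\tfrac12)(1-2S_t^2)\,d\sigma_t+dW_t.\label{dZ}
\end{gather}
Subtracting, $d\log S_t=-\frac12[q(1-S_t^2)+S_t^2]\,d\sigma_t-dW_t$. So for
$b>0$,
\begin{equation}\label{dS}
 \frac{d(S_t^b)}{S_t^b}
 =-\frac b2\left[(q-b)(1-S_t^2)+S_t^2\right]d\sigma_t-b\,dW_t .
\end{equation}

Let $\xi_k=k\wedge\inf\{t<T:Y_t\le Y_0/k\}$. Then $\xi_k<T$ and
$\xi_k\uparrow T$. Up to time $\xi_k$, \eqref{dY} shows that $\sigma_t$,
$1/Y_t$ and $1/\Upsilon_t$ are bounded by constants. All the stochastic
integrals below are therefore martingales when stopped at $\xi_k$.

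\subsection{Proof of Proposition \ref{onepoint}}

By \eqref{dY} and \eqref{dS} with $b=q/2$, the drift of $N_t$ is
\[ N_t\left(a\delta-\frac q4\left[\frac q2\,(1-S_t^2)+S_t^2\right]\right)
   d\sigma_t . \]
This is nonpositive because $a\delta=\frac q4\min\{\frac q2,1\}$. Hence
$\E[N_{\rho\wedge\xi_k}]\le N_0$. Since
$N_\rho\le\liminf_kN_{\rho\wedge\xi_k}$, Fatou's lemma gives (iii).

Taking $b=q$ and using $2a(2-d)=q/2$, we get $dM_t=-qM_t\,dW_t$, that is,
\[ M_t=M_0\exp\left\{-qW_t-\tfrac12q^2\langle W\rangle_t\right\},
   \qquad t<T . \]
The process $W$ is a Brownian motion run with the clock
$\langle W\rangle$. So, up to null sets, $M_t\to0$ as $t\uparrow T$ if
$\langle W\rangle_T=\infty$, while $W_t$ and $M_t$ have finite limits if
$\langle W\rangle_T<\infty$. We show that $\langle W\rangle_T<\infty$ leads
to a contradiction.
\begin{itemize}
\item Suppose also that $\sigma_T<\infty$. By \eqref{dY}, $Y_t$ stays away
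from zero, so $T=\infty$. By \eqref{dZ}, $|Z_t|$ is bounded. But then
$\sigma_T=\int_0^\infty|Z_t|^{-2}\,dt=\infty$.
\item Suppose instead that $\sigma_T=\infty$. Since
$\int_0^T(1-S_t^2)\,d\sigma_t<\infty$, we have
$\limsup_{t\uparrow T}S_t=1$ and $\int_0^TS_t^2\,d\sigma_t=\infty$. By
\eqref{dY}, $\Upsilon_t\to0$. But then $M_t=\Upsilon_t^{d-2}S_t^q$ is
unbounded.
\end{itemize}
This proves (i), and shows that $M$ is continuous on $[0,\infty]$. Finally,
$M_{t\wedge\tau_n\wedge\xi_k}$, $0\le t\le\infty$, is a martingale bounded
by $n$, and letting $k\to\infty$ gives (ii). \qed

\section{Upper bound}\label{uppersec}

The upper bound is due to Rohde and Schramm \cite{RS}. Sharp one-point
asymptotics are known (see \cite[Section 6]{Lawler}), but the following
weaker estimate is enough, and it can be read off from \eqref{dS}.

\begin{proposition}\label{upper}
For each $0<\lambda<2-d$ there is a $c<\infty$ such that for all
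$z\in\Half$ and $\epsilon>0$,
\[ \Prob\{\dist(z,\gamma[0,\infty))\le\epsilon\}
   \le c\,(\epsilon/\Im z)^\lambda . \]
\end{proposition}

\begin{proof}
Let $b=\min\{q/2,1\}$ and
\[ Q_t=\Upsilon_t^{-\lambda}\,(1+S_t^b+L\,S_t^q), \]
where $L>0$ is to be chosen. By \eqref{dY} and \eqref{dS}, the drift of
$Q_t$ is at most
\[ \Upsilon_t^{-\lambda}\,S_t^2
   \left[4a\lambda-c_1S_t^{b-2}-L\,c_2S_t^q\right]d\sigma_t, \]
where $c_1=\frac b2\min\{q-b,1\}>0$ and $c_2=\frac q2-2a\lambda>0$. Choose
$s_0>0$ and then $L$ so that $c_1s_0^{b-2}=L\,c_2s_0^q=4a\lambda$. The
bracket is nonpositive: the second term suffices when $S_t\le s_0$, and the
third when $S_t\ge s_0$. Hence $\E[\Upsilon_{\xi_k}^{-\lambda}]\le Q_0$. If
$\Upsilon$ denotes the decreasing limit of $\Upsilon_t$ as $t\uparrow T$,
monotone convergence gives
\[ \E[\Upsilon^{-\lambda}]\le(2+L)\,(\Im z)^{-\lambda}. \]

By Markov's inequality, it remains to show that $\gamma$ avoids the open
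disk $\Delta$ of radius $\Upsilon/2$ about $z$. By \eqref{koebe},
$\Delta\subset H_t$ for all $t<T$, so $\gamma[0,T)$ avoids $\Delta$. If
$T<\infty$, then $\gamma[0,T]$ avoids $\Delta$ by continuity. Thus $\Delta$
lies in one component of $\Half\setminus\gamma[0,T]$, and this component is
not $H_T$ because $z\notin H_T$. For $t\ge T$ we have
$\gamma(t)\in\overline{H_t}\subset\overline{H_T}$, which is disjoint from
$\Delta$.
\end{proof}

Cover a closed rectangle $\mathcal R\subset\Half$ by $O(\epsilon^{-2})$
disks of radius $\epsilon$ centered in $\mathcal R$. By Proposition
\ref{upper}, the expected number of these disks that meet $\gamma$ is
$O(\epsilon^{\lambda-2})$. By Fatou's lemma,
$\gamma[0,\infty)\cap\mathcal R$ has finite $(2-\lambda)$-dimensional
Hausdorff measure with probability one. Let $\lambda\uparrow2-d$ along a
sequence and exhaust $\Half$ by countably many rectangles. Since
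$\hdim\R=1<d$, we get $\hdim\gamma[0,\infty)\le d$ with probability one.
This completes the proof of Theorem \ref{main}.

\end{document}
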